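\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\KS}{\mathfrak{S}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\KP}{\mathfrak{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ms}{\mathbf{s}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

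\begin{document}

\title[Preservers of one transition probability]{A single value of the transition probability determines the symmetries of a quantum system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_1$ and $M_2$ be von Neumann algebras, fix $r\in(0,1)$, and let $\Phi$ be a bijection between their normal state spaces such that
$$P\big(\Phi(\mu),\Phi(\nu)\big)=r\quad\text{if and only if}\quad P(\mu,\nu)=r.$$
Suppose that $P$ is the Raggio or the Uhlmann transition probability. We show that $M_1$ and $M_2$ are Jordan $^*$-isomorphic, and that $\Phi$ is induced by a Jordan $^*$-isomorphism whenever $M_1$ is infinite dimensional. For finite dimensional $M_1\ncong\BC^2$ the same holds up to a permutation of states that the value $r$ cannot distinguish, and we list these states. For the asymmetric transition probability of Leung, Ng and Wong, all such bijections are induced by Jordan $^*$-isomorphisms exactly when $M_1$ is $\BC$ or has no non-zero finite dimensional direct summand.
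\end{abstract}

\maketitle

\section{Introduction}

By Wigner's theorem, a bijection of the rays of a complex Hilbert space that preserves all transition probabilities comes from a unitary or an anti-unitary. In dimension at least three, Uhlhorn \cite{Uhlhorn} showed that it is enough to preserve the value $0$ in both directions. After work of Li, Plevnik and \v{S}emrl \cite{LPS} and of Geh\'er \cite{Geher}, it was proved by Geh\'er and Mori \cite{GM} that any other value below $1$ will do as well. These results are relatives of the Beckman--Quarles theorem \cite{BQ} on maps that preserve one Euclidean distance.

For a von Neumann algebra $M$, the natural domain is the set $\KS(M)$ of all normal states. Write $\ms_\mu$ for the support of $\mu$ and $\xi_\mu$ for its vector in the cone of the standard form. We consider
$$P_U(\mu,\nu):=\sup|\la\xi,\eta\ra|^2,\qquad P_R(\mu,\nu):=\la\xi_\mu,\xi_\nu\ra,\qquad P_0(\mu,\nu):=\mu(\ms_\nu),$$
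where the supremum is over all unital $^*$-representations of $M$ and all vectors $\xi,\eta$ representing $\mu,\nu$. These are the transition probabilities of Uhlmann \cite{Uhlmann} and of Raggio \cite{Raggio}, and the asymmetric one of Leung, Ng and Wong \cite{LNW}.

For type I factors, the bijections preserving $P_U$ were found by Moln\'ar \cite{Molnar}; see also \cite{MT}. For general algebras, it is proved in \cite{LNW} that a bijection $\Phi:\KS(M_1)\to\KS(M_2)$ preserving \emph{all} values of $P_0$, or of $P_R$, is of the form $\mu\mapsto\mu\circ\Theta$ with $\Theta:M_2\to M_1$ a Jordan $^*$-isomorphism. We call a map of this form a \emph{Jordan map}. The case of $P_U$ is posed there as Question 3.10. By \cite[Example 3.5]{LNW}, preserving the value $0$ does not make $\Phi$ a Jordan map.

We show that a single \emph{positive} value behaves quite differently. Fix $r\in(0,1)$ and assume only that the bijection $\Phi$ satisfies
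\begin{equation}\label{eq:one}
P\big(\Phi(\mu),\Phi(\nu)\big)=r\quad\Longleftrightarrow\quad P(\mu,\nu)=r\qquad(\mu,\nu\in\KS(M_1)).
\end{equation}
If $P$ is $P_R$ or $P_U$ and $M_1$ is any infinite dimensional von Neumann algebra, then $\Phi$ is a Jordan map (Theorem \ref{thm:inf}). There is no assumption on the type, on $\sigma$-finiteness, on the size of $r$, or on the regularity of $\Phi$. We go on to find all solutions of \eqref{eq:one} for every $M_1\ncong\BC^2$ and every $r$ (Theorem \ref{thm:main}). This gives the exact range of $r$ for which only Jordan maps occur (Corollary \ref{cor:range}). Neither the exclusion of $\BC^2$ nor surjectivity can be dropped (Example \ref{eg}). For $P_0$ we determine the algebras for which only Jordan maps occur (Theorem \ref{thm:P0}), but we do not classify the other solutions on the remaining algebras.

In particular, the question in \cite{LNW} has a positive answer, although that much follows quickly from the theorem of \cite{LNW} on $P_0$ (Lemma \ref{lem:all}). Our work lies in passing from one value to all values, and the results of \cite{LNW} are used at the end. In infinite dimensions we rely on a capacity of finite sets of states which is almost additive on almost orthogonal sets. In finite dimensions we prove in turn that $\Phi$ is continuous, algebraic and conformal. The way differentiability is carried from point to point is borrowed from the rigidity theory of webs \cite{DJ}, and the passage to algebraicity resembles Webster's use of Segre varieties \cite{Webster}.

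\section{Notations and Preliminaries}

All states are normal. We put $X:=\KS(M)$ and $X_k:=\KS(M_k)$, with the norm topology, and write $\BM_k$ for the $k\times k$ matrices. The standard form of $M$ is $(M,\KH,\KP,J)$, and $\omega_\xi$ is the functional given by a vector $\xi$. Segments are always affine segments. We shall use the following known results.

\begin{prop}\label{prop:known}
(a) \cite[Proposition 2.3, Theorems 3.2 and 3.8]{LNW} Jordan maps preserve $P_0$, $P_R$ and $P_U$. A bijection $X_1\to X_2$ preserving $P_0$, or $P_R$, is a Jordan map.

\noindent(b) \cite[Corollary 5]{Kadison} An affine bijection $X_1\to X_2$ is a Jordan map (its dual being a unital order isomorphism).

\noindent(c) \cite[Theorem 2]{Pales} Let $f$ map a convex set $D$ into a real vector space. If the range of $f$ is not collinear and $f(\,]x,y[\,)\subseteq\,]f(x),f(y)[$ for all $x,y$, then there is an affine $w:D\to(0,\infty)$ such that $wf$ is affine. (See also \cite[Theorem 2.17]{AFM}.)
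\end{prop}

The letter $F$ stands for $P_R$ (the \emph{Raggio case}) or for $\sqrt{P_U}$ (the \emph{Uhlmann case}), defined on all of $M_*^+$ by the formulas above. It is symmetric, it satisfies $F(t\varphi,\psi)=\sqrt t\,F(\varphi,\psi)$, and it vanishes exactly on orthogonal pairs \cite{LNW}.

\begin{lem}\label{lem:F}
(a) In some normal representation of $M$ there is a convex cone $\CV\supseteq\KP$ such that $|\la\xi,\eta\ra|\le F(\omega_\xi,\omega_\eta)$ on $\CV$, and such that, given $\xi\in\CV$, each $\psi\in M_*^+$ is represented by some $\eta\in\CV$ with $\la\xi,\eta\ra=F(\omega_\xi,\psi)$. We then say that $\eta$ is \emph{aligned} with $\xi$.

\noindent(b) $F$ is jointly concave and increasing, and $F(\varphi+\psi,\chi)^2\ge F(\varphi,\chi)^2+F(\psi,\chi)^2$.

\noindent(c) $|F(\varphi,\chi)-F(\psi,\chi)|^2\le\|\varphi-\psi\|\,\|\chi\|$, and $F(\varphi,\chi)\le F(p\varphi p,\chi)$ for projections $p\ge\ms_\chi$.

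\noindent(d) $d:=\arccos F$ is a geodesic metric on $X$, uniformly equivalent to the norm metric.
\end{lem}
\begin{proof}
(a) In the Raggio case take $\CV=\KP$. In the Uhlmann case take all finitely supported sequences in $\KH\oplus\KH\oplus\cdots$. If $\xi,\eta_0\in\KH^k$ and $\omega_{\eta_0}=\psi$, then by \cite{Alberti} there is a contraction $v$ in the commutant with $\la\xi,v\eta_0\ra=F(\omega_\xi,\psi)$. Put $\eta=v\eta_0\oplus(1-v^*v)^{1/2}\eta_0$.

(b) Joint concavity follows by taking direct sums in the Uhlmann case, and is the Wigner--Yanase--Dyson--Lieb concavity \cite{Kosaki} in the Raggio case. A non-negative concave function on a cone is increasing. If $F(\varphi,\chi)=a>0$ and $F(\psi,\chi)=b>0$, write $(\varphi+\psi)/(a^2+b^2)$ as a convex combination of $\varphi/a^2$ and $\psi/b^2$.

(c) The first claim follows from (a) and $\|\xi_\varphi-\xi_\psi\|^2\le\|\varphi-\psi\|$ \cite[Lemma 2.10]{Haagerup}. For the second, $\la\xi,\eta\ra=\la p\xi,\eta\ra$ when $\omega_\eta=\chi$, which settles the Uhlmann case. In the Raggio case put $q=1-p$. The unitary $p-q$ fixes $\chi$, so concavity gives $F(\varphi,\chi)\le F(p\varphi p+q\varphi q,\chi)=\la\xi_{p\varphi p}+\xi_{q\varphi q},\xi_\chi\ra=F(p\varphi p,\chi)$.

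(d) For the triangle inequality, align two vectors with the middle one. The great arc between aligned vectors gives a geodesic. Finally use (c) and $\|\omega_\xi-\omega_\eta\|\le2\|\xi-\eta\|$.
\end{proof}

If $M$ is infinite dimensional, it has a sequence $(\omega_j)$ of pairwise orthogonal states. With $p_j:=1-\ms_{\omega_j}$ we have $p_jyp_j\to y$ for each $y\in X$. So Lemma \ref{lem:F}(c) gives
\begin{equation}\label{eq:far1}
F(\varphi+t\omega_j,y)\le F(p_j\varphi p_j,y)+o(1)\quad\text{uniformly for }t\geq0,\ \|\varphi\|+t\le1.
\end{equation}
Together with monotonicity, this shows that for $x,y\in X$,
\begin{equation}\label{eq:far2}
F\big(tx+(1-t)\omega_j,y\big)\to\sqrt t\,F(x,y)\quad\text{uniformly for }t\in[0,1].
\end{equation}

\begin{lem}\label{lem:all}
A bijection $X_1\to X_2$ preserving $F$ is a Jordan map.
\end{lem}
\begin{proof}
Only the Uhlmann case needs proof. Lemma \ref{lem:F}(c) and the vector $\ms_\nu\xi_\mu$ show that
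$$\mu(\ms_\nu)=\max\{F(\mu,\omega)^2:\omega\in X,\ \ms_\omega\le\ms_\nu\}.$$
Moreover, $\ms_\omega\le\ms_\nu$ means that every state orthogonal to $\nu$ is orthogonal to $\omega$. Thus $P_0$ is preserved, and Proposition \ref{prop:known}(a) applies.
\end{proof}

The \emph{capacity} of a non-empty finite set $E\subseteq X$ is
$$\kappa(E):=\inf\{\|\varphi\|:\varphi\in M_*^+,\ F(\varphi,y)\ge1\text{ for all }y\in E\}\in[1,|E|].$$

\begin{lem}\label{lem:cap}
(a) The infimum is attained.

\noindent(b) If $F\le\beta$ on distinct elements of $E$, then $\kappa(E)\ge|E|/(1+(|E|-1)\beta)$. Also, $\kappa(\{x,y\})=2/(1+F(x,y))$.

\noindent(c) If $F\le\eps$ on $E\times G$, then $\kappa(E\cup G)\le\kappa(E)+\kappa(G)\le\kappa(E\cup G)+2\eps\,\kappa(E\cup G)^2$.
\end{lem}
\begin{proof}
Given an admissible $\varphi=\omega_\zeta$ with $\zeta\in\CV$, represent each $y$ by a vector $\eta_y$ aligned with $\zeta$.

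(a) In the Raggio case use weak compactness in $\KP$. In the Uhlmann case, a minimizing sequence yields vectors $\zeta,\eta_y$ in an ultrapower representation with $\|\zeta\|^2=\kappa(E)$, $\omega_{\eta_y}=y$ and $\la\zeta,\eta_y\ra\ge1$. The projection of $\zeta$ onto the span of the $\eta_y$ gives a normal minimizer.

(b) Use $|E|\le\|\zeta\|\,\|\sum\eta_y\|$. For two states with aligned vectors $\xi,\eta$, the bound is attained by $(\xi+\eta)/(1+F(x,y))$.

(c) The first inequality follows by adding functionals. Let $\zeta$ give a minimizer for $E\cup G$, and let $\zeta_E=\sum\alpha_y\eta_y$ be its nearest point in the cone generated by $\{\eta_y:y\in E\}$. Then $\re\la\zeta_E,\eta_y\ra\ge1$ on $E$, so $\kappa(E)\le\|\zeta_E\|^2$. Also $\sum\alpha_y\le\la\zeta,\zeta_E\ra=\|\zeta_E\|^2\le\|\zeta\|^2$. Defining $\zeta_G$ likewise, we get
\[0\le\|\zeta-\zeta_E-\zeta_G\|^2\le\|\zeta\|^2-\|\zeta_E\|^2-\|\zeta_G\|^2+2\eps\|\zeta\|^4.\qedhere\]
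\end{proof}

In finite dimensions we use the basic facts on semialgebraic sets \cite{vdD}: stability under first order definitions, cell decomposition, the dimension formula for fibres, and the existence of a semialgebraic set of representatives for a semialgebraic equivalence relation. A semialgebraic subset of $\BR^N$ with empty interior is nowhere dense and lies in a proper algebraic set. A \emph{Nash} map is one that is analytic and locally semialgebraic. We also need the following consequence of quantifier elimination and the bound on sign conditions in \cite{BPR}.
\begin{itemize}
\item[(B)] Given a semialgebraic family of sets and a semialgebraic set $W$ of dimension $k$, any $m$ members of the family divide $W$ into $O(m^k)$ Boolean atoms.
\end{itemize}

\section{The main results}

\subsection*{The asymmetric transition probability}
Fix $r\in(0,1)$ and put $H(\nu):=\{\mu\in X:\mu(\ms_\nu)=r\}$.

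\begin{lem}\label{lem:Lyap}
Suppose that $M$ has no non-zero finite dimensional direct summand. Every real affine function on the affine span of finitely many states is a positive multiple of $\mu\mapsto\mu(\ms_\nu)-r$ for some $\nu\in X$.
\end{lem}
\begin{proof}
Let the states $\mu_1,\dots,\mu_k$ form an affine basis. They are linearly independent, so $\Lambda:=(\mu_i):M^\sa\to\BR^k$ has a linear right inverse $T$. Choose $\rho\in(0,r)$ such that $a_t:=r1+Tt$ satisfies $0\le a_t\le1$ for $|t|\le2\rho$. It suffices to show that $\Lambda(\ms_\nu-r1)$ takes every value of norm at most $\rho$.

Let $z$ be the supremum of the minimal projections, so that $zM$ is a direct sum of infinite type I factors. Choose a projection $e\in zM$ of finite rank with $|\Lambda(b-ebe)|\le\rho/2$ for all self-adjoint contractions $b\in zM$. Choose $v\in zM$ with $v^*v=e$ and $ev=0$. For $b=ea_te$, the element
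$$q_t:=b+v(b-b^2)^{1/2}+(b-b^2)^{1/2}v^*+v(e-b)v^*$$
is a projection with $eq_te=ea_te$. Hence the continuous map $g(t):=\Lambda(q_t+(1-z)a_t-r1)$ satisfies $|g(t)-t|\le\rho$. By Brouwer's theorem it takes every value of norm at most $\rho$.

A maximal abelian subalgebra of $(1-z)M$ containing $(1-z)a_t$ has no atoms. By Lyapunov's convexity theorem we may therefore replace $(1-z)a_t$ by a projection without changing its image under $\Lambda$. The resulting projection of $M$ is non-zero and is an orthogonal sum of supports of states. Only countably many summands are seen by $\Lambda$, and their sum is some $\ms_\nu$.
\end{proof}

\begin{thm}\label{thm:P0}
Let $M_1\ne\BC$ be a von Neumann algebra and $r\in(0,1)$. The following are equivalent.
\begin{enumerate}
\item $M_1$ has no non-zero finite dimensional direct summand.
\item For every $M_2$, each bijection $\Phi:X_1\to X_2$ satisfying \eqref{eq:one} with $P=P_0$ is a Jordan map.
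\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $M\neq\BC$ has a summand $\BM_k$, with tracial state $\tau$. If $k\ge2$, put $\mu_t:=\tau((1+th)\,\cdot\,)$, where $h\in\BM_k$ is non-zero, self-adjoint and traceless. For small $t>0$, a projection $p$ has $\mu_t(p)=r$ exactly when $\tau(p)=r$ and $\tau(hp)=0$. If $k=1$, put $\mu_t:=(1-t)\tau+t\omega$ with $\omega$ orthogonal to $\tau$. For small $t>0$, no projection has $\mu_t(p)=r$. In both cases we get two states with the same support that lie in the same sets $H(\nu)$. Their transposition satisfies \eqref{eq:one} and is discontinuous. So (2) implies (1).

Assume (1). By Lemma \ref{lem:Lyap}, the sets $H(\nu)$ separate the points of $X_1$. They then do so in $X_2$, and the first paragraph shows that $M_2$ satisfies (1) too. On both sides, a state is in the affine span of finitely many others exactly when it is in every $H(\nu)$ containing them. Thus $\Phi$ and $\Phi^{-1}$ preserve lines and planes, by which we mean the sets of states in the affine span of two, or three, affinely independent states. These sets are compact.

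Order is recovered from incidence as in Menger's treatment of the hyperbolic plane. Let $x,y,z$ be distinct states on a line $\ell$. We claim that $z\in\,]x,y[$ if and only if, for every state $u\notin\ell$, every $H(\nu)$ containing $z$ meets one of the lines $ux$, $uy$. Necessity is the intermediate value theorem on $[x,u]\cup[u,y]$. If $z\notin\,]x,y[$, let $u\notin\ell$ be an extreme point of a plane containing $\ell$. The lines $ux$ and $uy$ are then segments ending at $u$, and their convex hull misses $z$. Some affine function vanishes at $z$ and nowhere on this hull, and Lemma \ref{lem:Lyap} proves the claim.

By Proposition \ref{prop:known}(c), $w\Phi$ is affine for some affine $w>0$. The function $w$ extends to a positive linear functional on $(M_1)_*$, so it is continuous. Suppose that $\nu:=(x+y)/2$ is not faithful. The affine functions
$$\mu\mapsto\mu(\ms_\nu)-r\quad\text{and}\quad\mu\mapsto w(\mu)\big(\Phi(\mu)(\ms_{\Phi(\nu)})-r\big)$$
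have the same zeros and the first changes sign, so they are proportional. Since $\Phi(\nu)\in\,]\Phi(x),\Phi(y)[$, both $\Phi(x)$ and $\Phi(y)$ take the value $1$ at $\ms_{\Phi(\nu)}$. Evaluating at $x$ and $y$ gives $w(x)=w(y)$. Compression by the projections $p_j$ of \eqref{eq:far1} shows that such pairs $(x,y)$ are dense. So $w$ is constant, and Proposition \ref{prop:known}(b) applies.
\end{proof}

\subsection*{Infinite dimensional algebras}
From now on $P$ is $P_R$ or $P_U$. We put $c:=r$ in the first case and $c:=\sqrt r$ in the second, and
$$\theta:=\arccos c,\qquad K:=c^{-2}.$$
States with $F(x,y)=c$ are called \emph{adjacent}, or \emph{neighbours}. We write $S(x)$ for the set of neighbours of $x$, and $S(t)$ for the set of common neighbours of a tuple $t$. A \emph{preserver} is a bijection satisfying \eqref{eq:one}.

The first task is to distinguish the two sides of $S(x)$. By concavity, a state adjacent to three points of a segment is adjacent to all points between them. The next lemma says that separated sequences do not behave like this.

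\begin{lem}\label{lem:sep}
Let $(y_j)$ be states with $\inf_{i\ne j}\|y_i-y_j\|>0$, and suppose that $F(y_j,u)\to c$ for some state $u$. Then some state is adjacent to three terms $y_i,y_j,y_k$ with $i<j<k$, but not to some $y_l$ with $i<l<k$.
\end{lem}
\begin{proof}
Note that $M$ is infinite dimensional. By Ramsey's theorem and a diagonal argument, we may assume that for each $m$ the capacity of a set of $m$ terms tends to a limit $\kappa_m$ as its least index tends to infinity. Then $1<\kappa_2\le\kappa_3\le\dots\le K$. Put $h:=(\sup_m\kappa_m)^{-1/2}<1$.

We claim that the supremum is not attained. Fix $m$ and $\eps>0$. For an arbitrarily large finite set of sufficiently late terms, there are a unit vector $\eta\in\CV$ and representing vectors $\zeta_y\in\CV$ with $\la\zeta_y,\eta\ra\ge h-\eps$. By Ramsey's theorem, pass to a subset, still arbitrarily large, on which all $\re\la\zeta_y,\zeta_{y'}\ra$ with $y\ne y'$ are within $\eps$ of one number $\beta$. The average of these vectors has norm at least $h-\eps$, so $\beta\ge h^2-O(\eps)$. If $\zeta$ is the average of $m$ of them, then $\|\zeta\|^2$ and the $m$ numbers $\re\la\zeta,\zeta_y\ra$ are within $\eps$ of $\beta+(1-\beta)/m$. Letting $\eps\to0$ gives $\kappa_m^{-1}\ge h^2+(1-h^2)/m>h^2$, as claimed.

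Hence there are $3\le m<m'$ with $\kappa_{m-1}<\kappa_m<\kappa_{m'}$. Let $G$ consist of $m'$ late terms, and let $E$ consist of $m$ of them, including the first and the last. There are numbers $a,b$ with
$$\kappa(E\setminus\{y\})<a<\kappa(E)<b<\min\{\kappa(G),K\}\qquad(y\in E).$$
Choose $\varphi_E$ of norm less than $c^2b$ with $F(\varphi_E,\cdot)\ge c$ on $E$. For $y\in E$ choose $\varphi_y$ of norm less than $c^2a$ with $F(\varphi_y,\cdot)\ge c$ on $E\setminus\{y\}$. Let $Q$ be the convex hull of these functionals. By \eqref{eq:far1} there is a state $\omega$ such that the states $\nu_\varphi:=\varphi+(1-\|\varphi\|)\omega$, $\varphi\in Q$, have the following property. If $F(\nu_\varphi,\cdot)\ge c$ on $E$, then $\|\varphi\|>c^2a$, and if this holds on $G$, then $\|\varphi\|>c^2b$.

Let $\varphi\in Q$ have least norm subject to $F(\nu_\varphi,\cdot)\ge c$ on $E$. If $F(\nu_\varphi,y)>c$ for some $y\in E$, a small move towards $\varphi_y$ would keep the constraints, by concavity, and would lower the norm. So $\nu_\varphi$ is adjacent to all of $E$. It is not adjacent to all of $G$, since $\|\varphi\|\le\|\varphi_E\|<c^2b$.
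\end{proof}

\begin{prop}\label{prop:sides}
If $M_1$ and $M_2$ are infinite dimensional, every preserver satisfies
\begin{equation}\label{eq:thr}
F(\Phi x,\Phi y)\ge c\quad\Longleftrightarrow\quad F(x,y)\ge c\qquad(x,y\in X_1).
\end{equation}
\end{prop}
\begin{proof}
\step{Step 1.} If $(z_j)$ lies on a segment and $F(\Phi z_j,u)\to c$ for some $u\in X_2$, then $(\Phi z_j)$ has a convergent subsequence. Otherwise we could assume that $(\Phi z_j)$ is uniformly separated and that $(z_j)$ is strictly monotone, and Lemma \ref{lem:sep} would contradict concavity. In particular, a segment contained in some $S(y)$ has relatively compact image.

\step{Step 2.} Call $x\in X_1$ \emph{good} if for each $x'\ne x$ there is a segment $Z$ on which $F(x,\cdot)-c$ takes both signs, and such that $\overline{\Phi(Z)}$ is compact and disjoint from $S(\Phi x')$. We claim that if $x$ is good and $z_j\to x$ along a segment, then $\Phi z_j\to\Phi x$.

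For any such $Z$, eventually $z_j$ has a neighbour in $Z$. So every subsequence has a further subsequence along which $F(\Phi z_j,u)\to c$ for some $u\in\overline{\Phi(Z)}$. By Step 1, $(\Phi z_j)$ is relatively compact. If $\Phi x'$ were a cluster point with $x'\ne x$, the segment belonging to $x'$ would give a point $u\in\overline{\Phi(Z)}\cap S(\Phi x')$. This proves the claim.

\step{Step 3.} Let $x'\ne x$ be any two states and fix $c'$ with $cF(x,x')<c'<c$. By \eqref{eq:far2}, with $t$ in a short interval around $c^2$, there is a segment $I$ such that
\begin{equation}\label{eq:I}
F(x,\cdot)-c\text{ takes both signs on }I,\quad\text{and}\quad F(x',\cdot)<c'\text{ on }I.
\end{equation}
This persists under small changes of the endpoints of $I$.

Suppose that $\ms_xM_1\ms_x$ is infinite dimensional. We show that $x$ is good. Take orthogonal states $\omega_j$ with supports under $\ms_x$, and put $p:=1-\sum_{j\ge k}\ms_{\omega_{2j}}$. For large $k$ we may compress and normalize the endpoints, and so assume that $I$ is supported by $p$. Choose $\eps>0$ so small that $\arcsin\sqrt\eps<c-c'$ and that $\sqrt{1-\eps}\,F(x,\cdot)-c$ takes both signs on $I$. As $F(x,\omega_{2k})>0$, there is $\rho\in I$ with
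$$c^2-\eps F(x,\omega_{2k})^2<(1-\eps)F(x,\rho)^2<c^2.$$
Let $Z$ join $(1-\eps)\rho+\eps\omega_{2k}$ to $(1-\eps)\rho+\eps\omega_{2l}$, with $l$ large. By Lemma \ref{lem:F}(b) and \eqref{eq:far2}, $F(x,\cdot)-c$ takes both signs on $Z$.

For large $j$ choose $y_j=t_j\rho+(1-t_j)\omega_{2j+1}$ with $\sqrt{1-\eps}\,F(y_j,\rho)=c$. Then $t_j\to c^2/(1-\eps)$ by \eqref{eq:far2}. Since $\ms_{y_j}\le p$, Lemma \ref{lem:F}(b) and (c) give $Z\subseteq S(y_j)$, so $\overline{\Phi(Z)}$ is compact. If $\Phi\nu\in\overline{\Phi(Z)}$, then $\nu\in S(y_j)$ for all large $j$, and \eqref{eq:far2} yields $F(\rho,\nu)=\sqrt{1-\eps}$. Therefore $F(x',\nu)\le F(x',\rho)+d(\rho,\nu)<c$. Thus $x$ is good.

\step{Step 4.} For general $x$, mix $I$ with a small multiple of a state of the kind treated in Step 3. The new segment $Z$ satisfies \eqref{eq:I} and consists of good states. By Step 2, $\Phi(Z)$ is compact, and it misses $S(\Phi x')$. So all states are good, and $\Phi$ is continuous on every segment.

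If $F(x,y)>c$, then $[x,y]$ misses $S(x)$. Its image is connected, contains $\Phi x$ and misses $S(\Phi x)$, so $F(\Phi x,\Phi y)>c$. The same applies to $\Phi^{-1}$.
\end{proof}

\begin{prop}\label{prop:thr}
If $M_1$ and $M_2$ are infinite dimensional, every bijection satisfying \eqref{eq:thr} preserves $F$.
\end{prop}
\begin{proof}
\step{Step 1: we may assume that $K>2$.} Since $d$ is geodesic, the relation $d\le m\theta$ is preserved for every positive integer $m$. If $\theta<\pi/4$, some $m\theta$ lies in $(\pi/4,\pi/2)$ and can replace $\theta$.

Let $\theta=\pi/4$. We claim that $F(x,y)\ge2c-1$ if and only if for every state $\omega$ there are states $x',y'$ with $F\ge c$ on the five pairs $(x,x')$, $(\omega,x')$, $(x',y')$, $(y',\omega)$, $(y',y)$. For necessity take $x'=(x+\omega)/2$ and $y'=(y+\omega)/2$. For sufficiency, represent $x'$ by $\xi'$. Represent $x,\omega,y'$ by $\xi,\alpha,\eta'$ aligned with $\xi'$, and $y,\omega$ by $\eta,\beta$ aligned with $\eta'$. Then
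$$\|\xi'-c(\xi+\alpha)\|^2\le F(x,\omega)\quad\text{and}\quad\|\eta'-c(\eta+\beta)\|^2\le F(y,\omega).$$
Letting $\omega$ run through an orthogonal sequence, we obtain $c\le(F(x,y)+1)/2$. So $c$ can be replaced by $\sqrt2-1$.

\step{Step 2: null sequences are preserved.} By Lemma \ref{lem:cap}(a), $\kappa(E)\le K$ means that $F(u,\cdot)\ge c$ on $E$ for some state $u$. By Lemma \ref{lem:cap}(c), $\kappa(E)\le K-1$ means that $\kappa(E\cup\{w\})\le K$ for all states $w$. So both conditions are preserved in both directions.

Call a sequence of states $(w_j)$ \emph{null} if $F(w_j,x)\to0$ for all $x$. Suppose that $(w_j)$ is null in $X_1$, but that $F(\Phi w_j,u)\ge\delta>0$ along a subsequence. Put $b:=K-1+\delta>1$ and $y_i:=b^{-1}u+(1-b^{-1})\omega_i$, with $(\omega_i)$ orthogonal in $X_2$. By \eqref{eq:far2}, $\lim_i\lim_kF(y_i,y_k)=1/b$. Lemma \ref{lem:cap}(b) therefore gives a finite set $E$ of these $y_i$ with $\kappa(E)>K-1$.

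Represent $u$ and $\Phi w_j$ by aligned vectors $\xi,\eta$, and put $\gamma:=\la\xi,\eta\ra\ge\delta$. Let $\zeta:=\sqrt b\,\xi$ if $\gamma\sqrt b\ge1$. Otherwise let
$$\zeta:=\frac{(\sqrt b-\gamma)\xi+(1-\gamma\sqrt b)\eta}{1-\gamma^2},\quad\text{so that}\quad\|\zeta\|^2=b+\frac{(1-\gamma\sqrt b)^2}{1-\gamma^2}\le b+1-\gamma.$$
In both cases $\zeta\in\CV$, $\|\zeta\|^2\le K$, $\la\zeta,\xi\ra=\sqrt b$ and $\la\zeta,\eta\ra\ge1$. As $y_i\ge u/b$, this shows that $\kappa(E\cup\{\Phi w_j\})\le K$. Hence $\kappa(\Phi^{-1}E\cup\{w_j\})\le K$ along the subsequence, while $\kappa(\Phi^{-1}E)>K-1$. This contradicts Lemma \ref{lem:cap}(c).

\step{Step 3: if $\kappa(E)<\kappa(E')$ and $\kappa(E)<K-1$, then $\kappa(\Phi E)\le\kappa(\Phi E')$.} For orthogonal states $\omega_0,\dots,\omega_m$ and $0<\beta<1$, the states
\begin{equation}\label{eq:clique}
\beta\omega_0+(1-\beta)\omega_i\qquad(i=1,\dots,m)
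\end{equation}
have $F=\beta$ pairwise, and their capacity lies between $1/(\beta+1/m)$ and $1/\beta$. Using disjoint blocks of an orthogonal sequence, we get sets $G_j$ made of $m$ null sequences, with $\kappa(G_j)$ in a compact subinterval of $(K-\kappa(E'),K-\kappa(E))$. For large $j$ we have $\kappa(E\cup G_j)\le K<\kappa(E'\cup G_j)$. By Step 2 and Lemma \ref{lem:cap}(c),
$$\kappa(\Phi E)+\kappa(\Phi G_j)-o(1)\le K<\kappa(\Phi E')+\kappa(\Phi G_j).$$

\step{Step 4.} Let $m$ be large and $d(x,y)<\theta/m$. By Step 3 and Lemma \ref{lem:cap}(b), $d(x,y)<d(x',y')$ implies $d(\Phi x,\Phi y)\le d(\Phi x',\Phi y')$. Suppose that $d(\Phi x,\Phi y)>\theta/m$. Take a geodesic in $X_2$ of length $L$ with $\theta<L<m\,d(\Phi x,\Phi y)$, and divide it into $m$ equal parts. The preimages of its ends are more than $\theta$ apart. So the preimages of two consecutive division points are more than $\theta/m$ apart. It follows that $d(\Phi x,\Phi y)\le L/m$, which is false.

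Thus $d(x,y)<\theta/m$ implies $d(\Phi x,\Phi y)\le\theta/m$. Subdividing geodesics and letting $m\to\infty$, we see that $\Phi$ does not increase $d$. Neither does $\Phi^{-1}$.
\end{proof}

\begin{thm}\label{thm:inf}
Let $M_1$ and $M_2$ be von Neumann algebras, with $M_1$ infinite dimensional. Let $P\in\{P_R,P_U\}$ and $r\in(0,1)$. A bijection $\Phi:\KS(M_1)\to\KS(M_2)$ satisfies \eqref{eq:one} if and only if it is a Jordan map.
\end{thm}
\begin{proof}
The construction \eqref{eq:clique}, with $\beta=c$, gives infinitely many pairwise adjacent states in $X_1$. So if a preserver exists, $X_2$ is not compact and $M_2$ is infinite dimensional. Apply Propositions \ref{prop:sides} and \ref{prop:thr} and Lemma \ref{lem:all}. The converse is Proposition \ref{prop:known}(a).
\end{proof}

\subsection*{Finite dimensional algebras}
Let $M$ be finite dimensional, and let $\tr$ be the trace with value $1$ on minimal projections. We identify states with their densities and put
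$$n:=\tr1,\quad N:=\dim M-1,\quad o:=n^{-1}1,\quad\CC:=\{x\in X:x\ge c^21\},\quad\Omega:=X^\circ\setminus\CC,$$
where $X^\circ$, the interior of the convex body $X\subseteq\BR^N$, consists of the faithful states. We call $(M,P,r)=(\BM_2,P_U,1/2)$ the \emph{exceptional case}. \emph{Until Theorem \ref{thm:main}, all algebras are finite dimensional, have $N\ge2$, and are not exceptional.} Note that $\Omega$ is connected and that $F$ is semialgebraic.

We recall the Riemannian structure of $X^\circ$. In the Raggio case it comes from the Hilbert--Schmidt sphere through $x\mapsto x^{1/2}$. In the Uhlmann case (cf.\ \cite{BJL}), a tangent vector at $x$ is written as $ux+xu$ with $u=u^*$ and $\tr(xu)=0$, and is identified with $u$, with $|u|^2=\tr(xu^2)$. The geodesic with unit initial vector $u$ is, respectively,
$$\gamma_{x,u}(t)=x^{1/2}\cos t+u\sin t\qquad\text{or}\qquad\gamma_{x,u}(t)=(\cos t+u\sin t)\,x\,(\cos t+u\sin t).$$
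In formulas involving $\gamma$, states are represented by their square roots in the Raggio case. We use these expressions for all real $t$, so that $\exp_x(tu):=\gamma_{x,u}(t)$ is analytic on the whole tangent space. Whenever $\gamma_{x,u}(t)$ is a state, $F(x,\gamma_{x,u}(t))\ge\cos t$.

For $x\in X^\circ$ and $y\in X$ with $\rho:=d(x,y)>0$, there is a unit vector $u=u_x(y)$ with
\begin{equation}\label{eq:Gauss}
y=\gamma_{x,u}(\rho),\qquad d(x,\gamma_{x,u}(t))=t\quad(0\le t\le\rho),\qquad\nabla_xF(x,y)=u\sin\rho.
\end{equation}
This is clear on the sphere. In the Uhlmann case, $y=axa$ for a unique $a\ge0$, namely $a=y^{1/2}(y^{1/2}xy^{1/2})^{-1/2}y^{1/2}$, with the inverse taken on the support. The function $F(x,y)=\tr(y^{1/2}xy^{1/2})^{1/2}=\tr(xa)$ has derivative $\frac12\tr(a\,\cdot)$ in $x$, and we write $a=\cos\rho+u\sin\rho$.

These formulas also show the following. The function $F$ is analytic on $X^\circ\times X^\circ$, and $\log_x:y\mapsto\rho\,u_x(y)$ is analytic on $X^\circ$. For every $y\in X$, the set $S(y)\cap X^\circ$ is a regular level set of the analytic function $F(\cdot,y)$. The map $u_x$ is injective on $S(x)$, and it is a Nash diffeomorphism of $S(x)\cap X^\circ$ onto an open subset of the unit sphere.

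Neighbours $y_i$ of $x$ are \emph{independent at $x$} if the vectors $u_x(y_i)$ are linearly independent. An independent family of fewer than $N$ neighbours stays independent when we add any point from a dense open subset of $S(x)\cap X^\circ$. Let $x,y\in X^\circ$ be adjacent, and let $Y$ be a Nash arc through $y$ transversal to $S(x)$. Each $w$ near $x$ has a unique neighbour $\pi_Y(w)\in Y$ near $y$. The map $\pi_Y$ is a Nash submersion whose derivative at $x$ has kernel $u_x(y)^\perp$. So if $y_1,\dots,y_N$ are independent at $x$, with such arcs $Y_i$, then
\begin{equation}\label{eq:chart}
(\pi_{Y_1},\dots,\pi_{Y_N})\text{ is a Nash chart at }x.
\end{equation}

\begin{lem}\label{lem:geo}
(a) The sets $S(y)\cap S(y')\cap X^\circ$, for $y\ne y'$, and $S(y)\cap\partial X$, for $y\ne o$, have dimension at most $N-2$.

\noindent(b) The neighbours of $x\in\CC$ are the minimal projections $e$ with $xe=c^2e$. Every state outside $\CC$ has a neighbour in $\Omega$. Any two points of $\Omega$ are joined by a chain of adjacent points of $\Omega$.

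\noindent(c) Some $N$-tuple of states has no common neighbour.
\end{lem}
\begin{proof}
(a) Suppose that the two hypersurfaces share an open piece $T$. Then $u_x(y')=-u_x(y)$ for $x\in T$. In the Raggio case this gives $y^{1/2}+y'^{1/2}=2cx^{1/2}$ for all $x\in T$, which is absurd. In the Uhlmann case fix $x\in T$ and put $u=u_x(y)$. The hyperplane $\tr(u\,\cdot)=0$ separates the convex sets $\{F(\cdot,y)\ge c\}$ and $\{F(\cdot,y')\ge c\}$, so $T$ is open in this hyperplane. By strict concavity of $b\mapsto\tr b^{1/2}$, the projection $p=\ms_y$ satisfies $p\delta p=0$ whenever $\tr\delta=\tr(u\delta)=0$. Thus $pMp\subseteq\operatorname{span}\{1,u\}$. As $\dim M\ge3$, it follows that $p$ is minimal and that this span is $\operatorname{span}\{1,p\}$. The same holds for $y'$. So $y$ and $y'$ are minimal projections with sum $1$, and $2c^2=1$. This is the exceptional case.

For the second set, let $n\ge3$. Each boundary point lies in a face $\KS(pMp)$ with $\tr p=n-1\geq2$. On this face $F(y,\cdot)$ is a multiple of $F(\tilde y,\cdot)$ for a state $\tilde y$ of the face. So it is either zero, or non-constant and analytic on the relative interior. Hence $S(y)$ has empty interior in $\partial X$. If $n=2$, then $M=\BM_2$, and $F(y,\cdot)$ or its square is a non-constant affine function on the Bloch sphere.

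(b) For $x\in\CC$, monotonicity gives $F(x,y)\ge c\tr y^{1/2}$, so all neighbours are minimal projections $e$. Since $F(x,e)$ is $\tr(x^{1/2}e)$ or $(\tr xe)^{1/2}$, the first claim follows. If $x\notin\CC$, then $F(x,e)<c$ for some $e$, so $S(x)$ meets $X^\circ$. If $x$ is not pure, $S(x)$ misses $\CC$. If $x$ is pure, $S(x)$ meets $\Omega$ as well, because $F(x,\cdot)-c$ takes both signs on $\partial X$ and hence on the connected set $\Omega$.

Given $x\in\Omega$, choose $z\in S(x)\cap\Omega$ and $w\in S(z)\cap\Omega$ with $x,w$ independent at $z$. Every point near $x$ has a common neighbour with $w$ near $z$. So the chain components of $\Omega$ are open, and there is only one.

(c) If $K>n$, then $o$ has no neighbour. In the Raggio case, three distinct points of a great arc have no common neighbour, since one is a combination of the others with coefficient sum greater than $1$. This covers $N\ge3$. If $N=2$, then $M=\BC^3$, and we use the vectors $(1,0,0)$ and $(\cos\eps,2^{-1/2}\sin\eps,2^{-1/2}\sin\eps)$. A neighbour of the first has inner product at least $c\cos\eps+2^{-1/2}\sin\theta\sin\eps>c$ with the second, for small $\eps>0$.

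The two cases agree for commutative $M$. There remains the Uhlmann case with $M$ non-commutative, so that $n\le N$. If $K<n$, take $n$ orthogonal pure states. If $K=n$, then $n\ge3$. Choose a traceless $h=h^*$ with at least three distinct eigenvalues, and a basis $h_2,\dots,h_N$ of $\{1,h\}^\perp$ in $M^\sa$. A common neighbour of $o$ and the states $o+\eps h_i$ would be a minimal projection $e$ with $e-o\in\BR h$, and there is none.
\end{proof}

Put $\CA:=\{t\in X^N:S(t)\ne\emptyset\}$, a compact semialgebraic set, and $A(x):=\{t\in X^{N-1}:(x,t)\in\CA\}$. Call $x$ and $x'$ \emph{equivalent} if the symmetric difference of $A(x)$ and $A(x')$ has empty interior. This is a semialgebraic equivalence relation, and we write $[x]$ for the class of $x$.

\begin{lem}\label{lem:wall}
There is a non-empty open set $U\subseteq\Omega\setminus\{o\}$ with $\dim[z]<N$ for all $z\in U$.
\end{lem}
\begin{proof}
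We first note that every tuple $t\in\CA$ of faithful states is in the closure of $\inte\CA$. Indeed, move a common neighbour slightly to a faithful state $z$. By \eqref{eq:Gauss}, the entries of $t$ can be moved slightly so as to be adjacent to $z$ and independent at $z$. The new tuple is in $\inte\CA$ by the implicit function theorem.

In particular $\inte\CA\ne\emptyset$, while $\CA\ne X^N$ by Lemma \ref{lem:geo}(c). Take a generic tuple in $\CA$ and a generic tuple outside $\CA$, and pass from one to the other by changing one entry at a time. All intermediate tuples avoid the nowhere dense set $\partial\CA$. By symmetry we obtain $x_0,x_1\in X^\circ$ and an open ball $O\subseteq(X^\circ)^{N-1}$ such that $\{x_0\}\times O\subseteq\inte\CA$ and $\{x_1\}\times O$ misses $\CA$.

Suppose that the classes of dimension $N$ have dense union. There are countably many of them, hence finitely many, since they have a semialgebraic set of representatives $z_1,\dots,z_k$. Shrink $O$ so that each $A(z_i)$ contains $O$ or misses $O$. Let $D$ be the closure of the union of those $\inte[z_i]$ for which $O\subseteq A(z_i)$. Inside $X^\circ\times O$, the sets $\CA$ and $D\times O$ differ by a nowhere dense set, by the dimension formula. Each is the closure of its interior there, so they coincide. Thus $x_0\in D$ and $x_1\notin D$.

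Choose $x\in D\cap X^\circ$ on the boundary of an open Euclidean ball disjoint from $D$. For each $t\in O$ there is $y\in S(x)\cap S(t)$. Then $S(y)\cap X^\circ\subseteq D$, so $S(y)$ is tangent to the ball at $x$. By \eqref{eq:Gauss} this leaves at most two possibilities for $y$, independent of $t$. But two nowhere dense sets $S(y)^{N-1}$ cannot cover $O$.

So some non-empty open set misses all classes of dimension $N$. It misses $\inte\CC$, which lies in one class, and therefore meets $\Omega\setminus\{o\}$.
\end{proof}

\begin{prop}\label{prop:cont}
If $\Phi$ is a preserver, then $N_1=N_2$, $\Phi$ is continuous at each point outside $\CC_1$, and $\Phi$ maps $\Omega_1$ homeomorphically onto $\Omega_2$.
\end{prop}
\begin{proof}
\step{Step 1.} Let $V\subseteq\Omega_1$ be open and non-empty. Take a chart \eqref{eq:chart} inside $V$ and $m$ points on each arc $Y_i$, close to $y_i$. Their sets of neighbours divide $V$ into at least $m^{N_1}$ atoms. By (B), any semialgebraic set containing $\Phi(V)$ has dimension at least $N_1$. By symmetry $N_1=N_2=:N$, and $\Phi(V)$ is Zariski dense in $\BR^N$. Products of Zariski dense sets are Zariski dense. So $\Phi$, applied entrywise, never maps a non-empty open subset of $\Omega_1^{N-1}$ into a nowhere dense semialgebraic set.

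\step{Step 2.} Let $R(x)$ be the set of all $x'$ such that $\Phi x_j\to\Phi x'$ for some sequence $x_j\to x$. By compactness, $\Phi$ is continuous at $x$ exactly when $R(x)=\{x\}$. We claim that
\begin{equation}\label{eq:R}
R(x)\subseteq[x]\cup\{\Phi^{-1}o_2\}\qquad(x\ne o_1).
\end{equation}
Let $A'(y)$ consist of those $t$ for which $(y,t)$ is independent at some faithful common neighbour. For $y\ne o$, the set $A(y)\setminus A'(y)$ has empty interior. Indeed, by Lemma \ref{lem:geo}(a), the tuples $t$ for which $S(t)$ meets $S(y)\cap\partial X$ form a set of dimension at most $N-2+(N-1)^2<N(N-1)$. Any other tuple of faithful states in $A(y)$ can be perturbed into $A'(y)$.

Let $x_j\to x$ and $\Phi x_j\to\Phi x'\ne o_2$. A tuple in $A'(x)$ is eventually in $A(x_j)$, and hence in $A(x')$, because $\CA_2$ is closed. So $A(x)\setminus A(x')$ has empty interior. In the same way $A(\Phi x')\setminus A(\Phi x)$ has empty interior. By Step 1, so has its preimage $A(x')\setminus A(x)$; note that its tuples have no entries in $\inte\CC_1$. This proves \eqref{eq:R}.

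\step{Step 3.} Let $x'\in R(x)$ and $z\in(S(x)\cap\Omega_1)\setminus S(x')$. We claim that $R(z)\cap S(x')$ is not contained in a countable union $W$ of semialgebraic sets of dimension at most $N-2$.

We may assume that $z\notin W$. By Lemma \ref{lem:geo}(a), the tuples $t\in(S(z)\cap X_1^\circ)^{N-1}$ for which $S(t)$ meets $W$ lie in countably many sets of dimension at most $N-2+(N-1)(N-2)<(N-1)^2$. Choose $t$ outside these sets, with $(x,t)$ independent at $z$. If $x_j\to x$ and $\Phi x_j\to\Phi x'$, there are $z_j\in S(x_j)\cap S(t)$ with $z_j\to z$. A cluster point of $(\Phi z_j)$ gives a point of $R(z)\cap S(x')\cap S(t)$, and this point is not in $W$.

\step{Step 4.} Let $U$ be as in Lemma \ref{lem:wall}, and let $x\in\Omega_1$ have a neighbour in $U$. Such $x$ form a non-empty open set. Fix a countable dense subset of $S(x)\cap U$. If $x'\in R(x)\setminus\{x\}$, this subset contains some $z\notin S(x')$, and Steps 2 and 3 give $\dim([z]\cap S(x'))=N-1$. For each $z$ this can happen for only countably many $x'$. Indeed, by Lemma \ref{lem:geo}(a), the corresponding sets $S(x')$ with $x'\neq o_1$ contain disjoint open pieces of the finitely many $(N-1)$-cells of $[z]$. So $R(x)$ is countable.

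Thus the interior $V$ of $\{z\in\Omega_1:R(z)\text{ is countable}\}$ is non-empty. By Step 3 and Lemma \ref{lem:geo}(a), $R(x)=\{x\}$ whenever $x$ has a neighbour in $V$, and having such a neighbour is an open condition. Lemma \ref{lem:geo}(b) now gives $V=\Omega_1$, and then continuity outside $\CC_1$. By invariance of domain, $\Phi(\Omega_1)\subseteq X_2^\circ$. Since $\Omega$ is the set of faithful states with a faithful neighbour, $\Phi(\Omega_1)\subseteq\Omega_2$. The same applies to $\Phi^{-1}$.
\end{proof}

\begin{prop}\label{prop:fin}
Every preserver agrees with a Jordan map outside $\CC_1$.
\end{prop}
\begin{proof}
\step{Step 1: $\Phi:\Omega_1\to\Omega_2$ is a Nash diffeomorphism.} All points in this step lie in $\Omega_1$. Call neighbours of $y$ \emph{doubly independent} if they are independent at $y$ and their images are independent at $\Phi y$. By Proposition \ref{prop:cont}, such a family of fewer than $N$ points can be extended by any point of a dense open subset of $S(y)\cap\Omega_1$.

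A \emph{regular arc} at $y$ is the germ $Y$ at $y$ of $S(t)$, where $t$ is a doubly independent $(N-1)$-tuple. Both $Y$ and $\Phi(Y)$ are Nash arcs. We say that $Y$ is \emph{transverse} to $x\in S(y)$ if $(x,t)$ is doubly independent. In that case
\begin{equation}\label{eq:conj}
\Phi\circ\pi_Y=\pi_{\Phi(Y)}\circ\Phi\quad\text{near }x.
\end{equation}
Consider two properties of a regular arc $Y$ at $y$: that $\Phi|_Y$ is differentiable at $y$, and that it has derivative zero at $y$. If $Y$ is transverse to $x$, and $Y'$ is a regular arc at $x$ transverse to $y$, then $\pi_Y|_{Y'}$ and $\pi_{\Phi(Y)}|_{\Phi(Y')}$ are diffeomorphisms. By \eqref{eq:conj}, each property holds for $Y$ exactly when it holds for $Y'$. Any two regular arcs at $y$ are transverse to a common $x$. So, by Lemma \ref{lem:geo}(b), each property holds for all regular arcs or for none.

A regular arc is regular at all its nearby points, and $\Phi$ is strictly monotone on it. Lebesgue's theorem shows that the first property always holds. The second never does, since $\Phi$ is injective. By \eqref{eq:chart} and \eqref{eq:conj}, $\Phi$ is differentiable at every $x$, with invertible derivative.

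Put $L_x:=(D\Phi(x)^*)^{-1}$. For $y\in S(x)$, the map $\Phi$ sends $S(y)$ to $S(\Phi y)$. Comparing normals at $x$ by \eqref{eq:Gauss}, we obtain
\begin{equation}\label{eq:sphere}
\Phi\big(\gamma_{x,u}(\theta)\big)=\gamma_{\Phi x,u'}(\theta),\quad\text{where }u=u_x(y),\quad u'=u_{\Phi x}(\Phi y)=\pm\frac{L_xu}{|L_xu|}.
\end{equation}
The sign is locally constant in $u$. So $\Phi$ is Nash on each $S(x)\cap\Omega_1$, hence on each regular arc, and hence on $\Omega_1$ by \eqref{eq:chart} and \eqref{eq:conj}.

\step{Step 2: $\Phi$ is conformal.} Let $L$ be an invertible linear map of Euclidean spaces of dimension $N$ that is not a multiple of an isometry. If $p,q$ are polynomials and $p(u)+q(u)|Lu|=0$ on a non-empty open subset of the unit sphere, then $p$ and $q$ vanish on the sphere. To see this, extend the identity to the sphere by analyticity, and treat the even and odd parts separately. After multiplying terms by powers of $|u|^2$, we may assume that $p$ and $q$ are homogeneous of the same degree. Then $p^2|u|^2=q^2|Lu|^2$ as polynomials. If $q\ne0$, the irreducible real polynomial $|u|^2$ occurs to an odd power on the left. It then divides $|Lu|^2$, contrary to the assumption.

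Suppose that the open set $V$ where $\Phi$ is not conformal is non-empty. Being Nash, each coordinate $\phi_i$ of $\Phi$ locally satisfies a polynomial equation $Q_i(y,\phi_i(y))=0$, where $Q_i(y,\cdot)\ne0$ for generic $y$. Choose $y_0\in\Omega_1$ with a neighbour in $V$, near which such equations hold with all $Q_i(y_0,\cdot)\ne0$.

Fix $x\in S(y_0)\cap V$ and substitute \eqref{eq:sphere} into these equations, for $u$ near $u_x(y_0)$. After clearing denominators they take the form $p(u)+q(u)|L_xu|=0$. By the first paragraph, they remain true when $u'$ is replaced by $-u'$. Put $y:=\Phi y_0$ and take $u=u_x(y_0)$. We find that $\gamma_{\Phi x,-u'}(\theta)$ belongs to a finite set that does not depend on $x$. On the other hand,
$$\gamma_{\Phi x,-u'}(\theta)=\gamma_{y,v}(2\theta),\quad\text{where }v=u_y(\Phi x).$$
This is clear on the sphere. In the Uhlmann case, with $a=c+v\sin\theta$, we have $\Phi x=aya$ and $c+u'\sin\theta=a^{-1}$, and both sides equal $(2ca-1)y(2ca-1)$.

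As $x$ varies, $v$ fills an open subset of the unit sphere. So the analytic map $v\mapsto\gamma_{y,v}(2\theta)$ is constant on the whole sphere. This is impossible in the Raggio case. In the Uhlmann case, comparing $v$ with $-v$ gives $\cos2\theta=0$, and then $vyv$ is constant. Up to scalars, $y^{1/2}vy^{1/2}$ runs through all traceless self-adjoint elements. So the squares of these elements are all proportional, which forces $n_2=2$. This is the exceptional case, which we have excluded.

\step{Step 3: $\Phi$ preserves $F$ on $\Omega_1$.} Let $\lambda(x)$ be the conformal factor. The functions $F(\Phi x,\Phi y)-c$ and $F(x,y)-c$ have the same zeros in $\Omega_1\times\Omega_1$, and non-zero gradients there. Their quotient extends to a continuous function without zeros. It equals $1$ on the diagonal, so it is positive. At an adjacent pair $(x,y)$, comparison of the partial gradients by \eqref{eq:Gauss} shows that the quotient equals both $\lambda(x)$ and $\lambda(y)$, and that $D\Phi(x)u=\lambda(x)u'$ in \eqref{eq:sphere}. By Lemma \ref{lem:geo}(b), $\lambda$ is constant. Replacing $\Phi$ by $\Phi^{-1}$ if necessary, assume that $\lambda\le1$.

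A homothety commutes with exponential maps, so for each $x\in\Omega_1$,
\begin{equation}\label{eq:exp}
\Phi=\exp_{\Phi x}\circ\,D\Phi(x)\circ\log_x
\end{equation}
near $x$. By analyticity this holds on all of $\Omega_1$. At a neighbour of $x$ it gives $\gamma_{\Phi x,u'}(\lambda\theta)=\gamma_{\Phi x,u'}(\theta)$, so $\lambda=1$ by \eqref{eq:Gauss}. Now \eqref{eq:exp} yields $F(\Phi x,\Phi y)\ge F(x,y)$ on $\Omega_1$, and by symmetry equality holds.

\step{Step 4.} The restriction of $\Phi$ to $\Omega_1$ extends to an $F$-preserving bijection $\Psi:\overline{\Omega}_1\to\overline{\Omega}_2$. By Proposition \ref{prop:cont}, $\Psi=\Phi$ outside $\CC_1$. The set $\overline\Omega$ contains all pure states. They are the $x\in\overline\Omega$ for which $\{y\in\overline\Omega:F(x,y)=0\}$ is maximal. So $\Psi$ restricts to a bijection between the sets of minimal projections, and it preserves $\tr(ef)$. This restriction extends to a linear Hilbert--Schmidt isometry $T:M_1^\sa\to M_2^\sa$ with $T(X_1)=X_2$, which is a Jordan map on $X_1$ by Proposition \ref{prop:known}(b). For $x\in\overline\Omega_1$ we have $F(\Psi x,Te)=F(x,e)=F(Tx,Te)$ for all minimal projections $e$. These values determine a state, so $\Psi x=Tx$.
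\end{proof}

\subsection*{The classification}
Call two states \emph{twins} if they have the same neighbours. Condition \eqref{eq:one} cannot tell twins apart, and it turns out that this is the only freedom.

\begin{thm}\label{thm:main}
Let $M_1\ncong\BC^2$ and $M_2$ be von Neumann algebras, $P\in\{P_R,P_U\}$ and $r\in(0,1)$. A bijection $\Phi:\KS(M_1)\to\KS(M_2)$ satisfies \eqref{eq:one} if and only if there is a Jordan $^*$-isomorphism $\Theta:M_2\to M_1$ such that $\Phi(\mu)$ and $\mu\circ\Theta$ are twins for every $\mu$.

Two distinct states $x,y$ of an algebra $M\ncong\BC^2$ are twins exactly in the following cases.
\begin{enumerate}
\item $M$ is finite dimensional, $nc^2<1$, and $x-c^21$ and $y-c^21$ are positive with the same kernel.
\item $(M,P,r)=(\BM_2,P_U,1/2)$, and $x,y$ are orthogonal pure states.
\end{enumerate}
\end{thm}
\begin{proof}
The transposition of two twins is a preserver. So by Theorem \ref{thm:inf} there are no distinct twins in infinite dimensions. In the non-exceptional finite dimensional cases, Lemma \ref{lem:geo}(a) and (b) give (1).

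In the exceptional case, attach to the state $x$ with Bloch vector $b$ the unit vector $\hat x=(b,\sqrt{1-|b|^2})\in\BR^4$. Then
$$P_U(x,y)=\tr(xy)+2\sqrt{\det x\det y}=\tfrac12\big(1+\la\hat x,\hat y\ra\big).$$
So the twin classes are the lines of $\BR^4$, and adjacency is orthogonality. The classes with two elements are the lines in $\BR^3\times\{0\}$. This gives (2).

The stated condition on $\Phi$ is clearly sufficient. Conversely, let $\Phi$ be a preserver. The case $M_1=\BC$ is trivial. By Theorem \ref{thm:inf}, applied to $\Phi$ or $\Phi^{-1}$, we may assume that both algebras are finite dimensional. The condition $N\ge2$ says that some state has infinitely many neighbours, so it passes from $M_1$ to $M_2$. Among such algebras, the exceptional case is the one with distinct twins in which every state has a neighbour. So either both algebras are exceptional or neither is.

If neither is, Proposition \ref{prop:fin} gives a Jordan map $T$ equal to $\Phi$ outside $\CC_1$. For $x\in\CC_1$, the set $S(x)$ misses $\CC_1$, so $S(\Phi x)=\Phi(S(x))=T(S(x))=S(Tx)$.

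If both are, $\Phi$ induces a bijection of the lines of $\BR^4$ that preserves orthogonality in both directions. By the real form of Uhlhorn's theorem, it comes from an orthogonal matrix. This matrix leaves $\BR^3\times\{0\}$ invariant, and after a change of sign it fixes the last basis vector. It then acts as an affine bijection of the Bloch ball, and so gives the required Jordan map.
\end{proof}

\begin{cor}\label{cor:range}
Let $P\in\{P_R,P_U\}$ and $r\in(0,1)$.

\noindent(a) The set $\KS(M)$, equipped with the single relation $P(\mu,\nu)=r$, determines the von Neumann algebra $M$ up to Jordan $^*$-isomorphism.

\noindent(b) Let $M\ne\BC$, and put $n=\infty$ if $M$ is infinite dimensional. All preservers defined on $\KS(M)$ are Jordan maps if and only if $M\ncong\BC^2$ and
$$r\ge n^{-1/2}\ \text{ for }P_R,\qquad\qquad r\ge n^{-1}\text{ and }(M,r)\ne(\BM_2,1/2)\ \text{ for }P_U.$$
\end{cor}
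\begin{proof}
Part (a) follows from Theorem \ref{thm:main}, applied to $\Phi$ or $\Phi^{-1}$. For $M\ncong\BC^2$, the conditions in (b) say that there are no distinct twins. A transposition of distinct twins is a discontinuous preserver. For $\BC^2$, see Example \ref{eg}(a).
\end{proof}

\begin{eg}\label{eg}
(a) The space $(\KS(\BC^2),d)$ is the interval $[0,\pi/2]$. Adjacency splits it into the finite paths $(s+\theta\mathbb Z)\cap[0,\pi/2]$, and all paths with small $s>0$ have the same length. Exchanging two of them and fixing all other points gives a preserver which is not a Jordan map, even up to twins.

(b) Let $M=\ell^\infty\cong\BC\oplus(\ell^\infty\bar\otimes\ell^\infty)$ and $t=c/(1+c)$. The injection $\Phi(\mu):=t\oplus(1-t)\,\mu\otimes\mu$ of $\KS(M)$ into itself satisfies
$$F(\Phi\mu,\Phi\nu)=t+(1-t)F(\mu,\nu)^2.$$
So \eqref{eq:one} holds, but no value of $F$ other than $c$ and $1$ is preserved. Hence surjectivity is needed in Theorem \ref{thm:inf}.
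\end{eg}

\begin{thebibliography}{99}

\bibitem{Alberti} P. M. Alberti, A note on the transition probability over $C^*$-algebras, Lett. Math. Phys. 7 (1983), 25--32.

\bibitem{AFM} S. Artstein-Avidan, D. I. Florentin and V. D. Milman, Order isomorphisms on convex functions in windows, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050, Springer, 2012; arXiv:1510.03632.

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, On the number of cells defined by a family of polynomials on a variety, Mathematika 43 (1996), 120--126.

\bibitem{BQ} F. S. Beckman and D. A. Quarles, On isometries of Euclidean spaces, Proc. Amer. Math. Soc. 4 (1953), 810--815.

\bibitem{BJL} R. Bhatia, T. Jain and Y. Lim, On the Bures--Wasserstein distance between positive definite matrices, Expo. Math. 37 (2019), 165--191.

\bibitem{vdD} L. van den Dries, Tame Topology and O-minimal Structures, Cambridge Univ. Press, 1998.

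\bibitem{DJ} J.-P. Dufour and P. Jean, Rigidity of webs and families of hypersurfaces, in: Singularities and Dynamical Systems, North-Holland, 1985.

\bibitem{Geher} G. P. Geh\'er, Symmetries of projective spaces and spheres, Int. Math. Res. Not. (2020), 2205--2240.

\bibitem{GM} G. P. Geh\'er and M. Mori, The structure of maps on the space of all quantum pure states that preserve a fixed quantum angle, arXiv:2102.05780.

\bibitem{Haagerup} U. Haagerup, The standard form of von Neumann algebras, Math. Scand. 37 (1975), 271--283.

\bibitem{Kadison} R. V. Kadison, A generalized Schwarz inequality and algebraic invariants for operator algebras, Ann. of Math. 56 (1952), 494--503.

\bibitem{Kosaki} H. Kosaki, Interpolation theory and the Wigner--Yanase--Dyson--Lieb concavity, Comm. Math. Phys. 87 (1982), 315--329.

\bibitem{LNW} C.-W. Leung, C.-K. Ng and N.-C. Wong, Transition probabilities of normal states determine the Jordan structure of a quantum system, J. Math. Phys. 57 (2016), 015212. Numbering as in arXiv:1510.01487.

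\bibitem{LPS} C.-K. Li, L. Plevnik and P. \v{S}emrl, Preservers of matrix pairs with a fixed inner product value, Oper. Matrices 6 (2012), 433--464.

\bibitem{Molnar} L. Moln\'ar, Fidelity preserving maps on density operators, Rep. Math. Phys. 48 (2001), 299--303.

\bibitem{MT} L. Moln\'ar and W. Timmermann, Isometries of quantum states, J. Phys. A 36 (2003), 267--273.

\bibitem{Pales} Zs. P\'ales, Characterization of segment and convexity preserving maps, arXiv:1212.1268.

\bibitem{Raggio} G. A. Raggio, Comparison of Uhlmann's transition probability with the one induced by the natural positive cone of von Neumann algebras in standard form, Lett. Math. Phys. 6 (1982), 233--236.

\bibitem{Uhlhorn} U. Uhlhorn, Representation of symmetry transformations in quantum mechanics, Ark. Fysik 23 (1963), 307--340.

\bibitem{Uhlmann} A. Uhlmann, The ``transition probability'' in the state space of a $^*$-algebra, Rep. Math. Phys. 9 (1976), 273--279.

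\bibitem{Webster} S. M. Webster, On the mapping problem for algebraic real hypersurfaces, Invent. Math. 43 (1977), 53--68.

\end{thebibliography}

\end{document}
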